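\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the inversion theorem for two-dimensional subcritical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zero-energy scattering transform associated with the Novikov--Veselov equation was shown by Music to be invertible on critical and subcritical potentials with two derivatives in a weighted Sobolev space. We give a short proof, based on one a priori estimate that holds for every nonzero value of the spectral parameter $k$. The estimate excludes exceptional points and controls Faddeev's solutions for both small and large $k$. The logarithmic asymptotics of the scattering transform then follow from Green's identity, and the inversion formula from Stokes' theorem. In the sense of distributions, the formula holds with no smoothness assumption on the potential.
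\end{abstract}

\section{Introduction}

Let $q\in L^1\cap L^p(\mathbb R^2)$ be a real potential, where $1<p<2$, and put $1/\tilde p=1/p-1/2$ and $1/p'=1-1/p$. We regard $x\in\mathbb R^2$ as the complex number $x_1+ix_2$. The symbols $\partial,\bar\partial$ denote complex derivatives in $x$, and $\partial_k,\bar\partial_k$ those in $k$. For $k\in\mathbb C\setminus\{0\}$, Faddeev's solution \cite{faddeev} of the Schr\"odinger equation is $e^{ikx}\mu(x,k)$, where
\begin{equation}
(-\Delta+q)(e^{ikx}\mu)=0,\qquad \mu(\cdot,k)-1\in W^{1,\tilde p}(\mathbb R^2).
\label{eq:schro}
\end{equation}
Uniqueness fails when $(-\Delta+q)(e^{ikx}u)=0$ for some nonzero $u\in W^{1,\tilde p}$, and such a $k$ is called \emph{exceptional}. Away from exceptional points one defines the scattering transform $\mathbf t=\mathcal Tq$ by
\begin{equation}
\mathbf t(k)=\int_{\mathbb R^2}e_k(x)q(x)\mu(x,k)\,dx,\qquad e_k(x)=e^{i(kx+\bar k\bar x)}.
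\label{eq:scat}
\end{equation}
To go back from $\mathbf t$ to $q$, set $s(k)=\mathbf t(k)/(4\pi\bar k)$, fix $p'<r<\infty$, and solve for each $x$ the problem
\begin{equation}
\bar\partial_k\mu(x,k)=s(k)e_{-k}(x)\overline{\mu(x,k)},\qquad \mu(x,\cdot)-1\in L^r(\mathbb C).
\label{eq:dbar-k}
\end{equation}
The inverse transform is then
\begin{equation}
\mathcal Q\mathbf t(x)=\frac{4i}{\pi}\,\bar\partial\int_{\mathbb C}s(k)e_{-k}(x)\overline{\mu(x,k)}\,dk,
\label{eq:inv}
\end{equation}
with $dk$ denoting area measure.

These transforms are of interest because $\mathcal T$ formally turns the Novikov--Veselov flow into multiplication by $e^{it(k^3+\bar k^3)}$. This observation is due to Boiti, Leon, Manna, and Pempinelli \cite{boiti}; see Beals and Coifman \cite{beals} for the $\bar\partial$ method in general. Tsai \cite{tsai} treated small potentials. Nachman \cite{nachman} removed the smallness condition for potentials of conductivity type, that is, those admitting a zero-energy solution bounded between two positive constants. Lassas, Mueller, and Siltanen \cite{lms} proved $\mathcal Q[\mathcal Tq]=q$ for smooth, compactly supported potentials of this type. Music \cite{music} extended the identity to the first two classes in the following classification of Murata \cite{murata}, and Music and Perry \cite{musicperry} went on to solve the Novikov--Veselov equation for such data.

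\begin{mydef}
Suppose that $-\Delta+q\geq0$ as a quadratic form on $C_0^\infty(\mathbb R^2)$. Then $q$ is \emph{subcritical} if $-\Delta+q$ has a positive Green's function, and \emph{critical} if it has none. All other potentials are \emph{supercritical}.
\end{mydef}

We give new proofs of the three theorems of \cite{music}, each under weaker hypotheses. The first comes with bounds that drive the rest of the argument.

\begin{thm}
A critical or subcritical potential $q\in L^1\cap L^p$, $1<p<2$, has no exceptional points. Problem \eqref{eq:schro} has exactly one solution for each $k\neq0$, and for every $\epsilon>0$,
\begin{equation}
\|\mu(\cdot,k)-1\|_{\infty}\leq
\begin{cases}
C|k|^{-2/p'},&|k|\geq1,\\
C_\epsilon|k|^{-\epsilon},&0<|k|\leq1.
\end{cases}
\label{eq:mu-bounds}
\end{equation}
\label{thm:no-exc}
\end{thm}

Let $L^p_\rho$ be the space of $f$ with $\langle x\rangle^\rho f\in L^p$, and let $W^{n,p}_\rho$ consist of the functions whose derivatives of order at most $n$ lie in $L^p_\rho$. We will assume $\rho>2/p'$, which gives $L^p_\rho\subset L^1$. Since $2/p'<1$, this includes the range $\rho>1$ in which the next two theorems are stated in \cite{music}.

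\begin{thm}
Let $q\in L^p_\rho$ be critical or subcritical, with $1<p<2$ and $\rho>2/p'$. There are real constants $a$ and $c_\infty$, with either $a>0$ or $a=0<c_\infty$, such that
\begin{equation}
\mathbf t(k)=\frac{2\pi a}{c_\infty-a(\log|k|+\gamma)}+O(|k|^\epsilon)\qquad\text{as }k\to0
\label{eq:small}
\end{equation}
whenever $0<\epsilon<\min(1,\rho-2/p')$. Here $\gamma$ is Euler's constant.
\label{thm:small}
\end{thm}

The constants are read off from a positive solution $\psi_0$ of $(-\Delta+q)\psi_0=0$: the mean of $\psi_0$ over $|x|=R$ is $a\log R+c_\infty+o(1)$. By \cite[Theorem 5.6]{murata}, for these potentials $\psi_0$ is unique up to a factor, is bounded in the critical case, and equals a positive multiple of $\log|x|$ plus $O(1)$ at infinity in the subcritical case. Thus $a>0$ exactly when $q$ is subcritical. We use Murata's theorem for this interpretation only.

The main result is the inversion theorem.

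\begin{thm}
Let $q\in L^p_\rho$ be critical or subcritical, with $1<p<2$ and $\rho>2/p'$. Then $s\in L^2(\mathbb C)$, and for every $x$ the function $\mu(x,\cdot)$ defined by \eqref{eq:schro} is the only solution of \eqref{eq:dbar-k}. Moreover,
\[\mathcal Q[\mathcal Tq]=q,\]
where the integral in \eqref{eq:inv} is the limit, as a distribution in $x$, of the integrals over $|k|<R$. If $q\in W^{2,p}_\rho$, then the integral converges absolutely, it is a $C^1$ function of $x$, and $\mathcal Q[\mathcal Tq](x)=q(x)$ at every point.
\label{thm:inv}
\end{thm}

The proof in \cite{music} has three separate parts. Exceptional points are excluded by Murata's asymptotics and a weighted extension of the Liouville theorem of Brown and Uhlmann \cite{bu}. Small $k$ is handled by perturbation from $k=0$ in weighted Sobolev spaces, with a rescaling when $c_\infty=0$. Inversion comes from differentiating the solution of \eqref{eq:dbar-k} in $x$ and expanding it for large $k$.

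We replace all of this machinery by Lemma \ref{lem:main}, an estimate valid for every $k\neq0$. As in Nachman \cite[Lemma 1.5]{nachman} and Music, a positive solution reduces the Schr\"odinger equation to a first-order equation. The new point is to use this reduction quantitatively. The modulus of the coefficient in the first-order equation does not depend on $k$, so an elementary $\bar\partial$ inequality bounds the solution uniformly in $k$. Integrating along the directions in which $e^{ikx}$ decays then gives \eqref{eq:mu-bounds}. With that bound in hand, the other two theorems are integrations by parts.

Two ingredients come from later work on the Davey--Stewartson and Novikov--Veselov equations. The splitting argument in Lemma \ref{lem:dbar} is taken from Nachman, Regev, and Tataru \cite[Section 3]{nrt}. The coefficient $\partial\log\psi_0$ is a preimage of $q$ under the Miura map used by Perry \cite{perry}, and Nachman, Perry, and Tataru \cite{npt} have shown, in much greater generality, that nonnegative operators have such preimages in $L^2$. We prove the simple cases that we need. Beyond standard real analysis, our proofs rely only on the existence of a positive solution.

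Section 2 contains the $\bar\partial$ inequality and the properties of Faddeev's Green's function. The uniform estimate and Theorem \ref{thm:no-exc} are proved in Section 3, Theorem \ref{thm:small} in Section 4, and Theorem \ref{thm:inv} in Section 5.

\section{Preliminaries}

Constants $C$ may depend on $q$ and on the exponents, but never on $x$ or $k$. Since $\tilde p>2$, functions in $W^{1,\tilde p}$ are bounded and H\"older continuous. We write $Pf=(\pi x)^{-1}*f$ for the Cauchy transform, so that $\bar\partial Pf=f$. By the Hardy--Littlewood--Sobolev inequality, convolution with $|x|^{-1}$ is bounded from $L^p$ to $L^{\tilde p}$. If $n\in L^{\tilde p}$ and $\bar\partial n\in L^p$, then $n-P\bar\partial n$ is an entire function in $L^{\tilde p}$, hence zero. Therefore
\begin{equation}
\|n\|_{\tilde p}\leq C_p\|\bar\partial n\|_p.
\label{eq:sobolev}
\end{equation}

Nonnegativity of the operator enters through the classical Allegretto--Piepenbrink theorem; see \cite[Theorem 2.12]{cfks} or \cite[Sections C.1 and C.8]{simon}.

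\begin{thm}
If $q\in L^p(\mathbb R^2)$ is real, $p>1$, and $-\Delta+q\geq0$, then $(-\Delta+q)\psi_0=0$ has a continuous, strictly positive distributional solution.
\label{thm:ap}
\end{thm}

By elliptic regularity, $\psi_0\in W^{2,p}_{\mathrm{loc}}\subset W^{1,\tilde p}_{\mathrm{loc}}$.

The next lemma is a quantitative form of the Liouville theorem in \cite{bu}, proved by the method of \cite{nrt}.

\begin{lem}
Let $b\in L^2(\mathbb R^2)$ and $1<p<2$. There is a constant $C$, depending only on $p$ and the function $|b|$, with the following property. If $m\in L^{\tilde p}$, $f\in L^p$, and the distribution $\bar\partial m$ is a function satisfying
\[|\bar\partial m|\leq|b||m|+|f|,\]
then $\|m\|_{\tilde p}\leq C\|f\|_p$.
\label{lem:dbar}
\end{lem}

\begin{proof}
Write $|b|=b_1+b_2$ with $b_1,b_2\geq0$, where $b_1$ is bounded with compact support and $C_p\|b_2\|_2\leq1/2$. By hypothesis,
\[\bar\partial m=\beta m+F,\qquad|\beta|\leq b_1,\quad|F|\leq b_2|m|+|f|\]
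for some measurable $\beta$ and $F$. We have $|P\beta|\leq M$, with $M$ depending only on $b_1$. The function $n=e^{-P\beta}m\in L^{\tilde p}$ satisfies $\bar\partial n=e^{-P\beta}F$, as one sees by mollifying $P\beta$. Hence $|\bar\partial n|\leq b_2|n|+e^M|f|$. By \eqref{eq:sobolev} and H\"older's inequality,
\[\|n\|_{\tilde p}\leq\tfrac12\|n\|_{\tilde p}+C_pe^M\|f\|_p.\]
It follows that $\|m\|_{\tilde p}\leq2C_pe^{2M}\|f\|_p$.
\end{proof}

Conjugating the Schr\"odinger operator gives
\[L_k=e^{-ikx}(-\Delta+q)e^{ikx}=-4\bar\partial(\partial+ik)+q.\]
For Faddeev's Green's function we use the known closed form \cite{boiti,siltanen}
\[g_k(x)=g(-ikx),\qquad g(z)=\frac1{2\pi}e^z\operatorname{Re}E_1(z),\]
where $E_1$ is the exponential integral. Recall from \cite[5.1.11 and 5.1.51]{as} that $E_1'(z)=-e^{-z}/z$, that $E_1(z)+\log z+\gamma$ is entire and vanishes at $0$, and that $|e^zE_1(z)|\leq C/|z|$ for $|z|\geq1$, $|\arg z|\leq\pi$. In particular $\operatorname{Re}E_1$ is single valued. Put
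\[G_0(x)=-\frac{\log|x|}{2\pi},\qquad\ell(k)=\frac{\log|k|+\gamma}{2\pi}.\]

\begin{lem}
For $k\neq0$, $x\neq0$, and $0<\delta<1$,
\begin{gather}
4(\partial+ik)g_k=-\frac1{\pi x},\qquad\bar\partial_kg_k=-\frac{e_{-k}}{4\pi\bar k},\qquad\overline{g_k}=e_kg_k,\label{eq:g-ident}\\
|g_k(x)|\leq\frac C{|kx|},\qquad|\nabla_xg_k(x)|\leq\frac C{|x|},\qquad|\nabla_kg_k(x)|\leq\frac C{|k|},\label{eq:g-bounds}\\
|g_k(x)-G_0(x)+\ell(k)|\leq C_\delta|kx|^\delta.\label{eq:g-small}
\end{gather}
\end{lem}

\begin{proof}
The facts just recalled give
\[|g(z)|\leq\frac C{|z|},\qquad\partial_zg=g-\frac1{4\pi z},\qquad\bar\partial_zg=-\frac{e^{z-\bar z}}{4\pi\bar z},\qquad\bar g=e^{\bar z-z}g.\]
Substituting $z=-ikx$, for which $e^{z-\bar z}=e_{-k}(x)$, yields \eqref{eq:g-ident} and \eqref{eq:g-bounds}. The left side of \eqref{eq:g-small} is $|g(z)+(\log|z|+\gamma)/2\pi|$. This is $O(|z|\log(2/|z|))$ for $|z|\leq1$ and $O(\log(2|z|))$ for $|z|\geq1$.
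\end{proof}

The singularity of $g_k$ is logarithmic, so its first derivatives in $x$ are also its distributional derivatives. Consequently $w\mapsto g_k*w$ is bounded from $L^p$ to $W^{1,\tilde p}$, and
\begin{equation}
4(\partial+ik)(g_k*w)=-Pw,\qquad-4\bar\partial(\partial+ik)(g_k*w)=w.
\label{eq:g-solves}
\end{equation}

\section{Absence of exceptional points}

In this section $q\in L^1\cap L^p$ is critical or subcritical, and $\psi_0$ is the solution from Theorem \ref{thm:ap}. Put $\phi=\log\psi_0$ and $\alpha=\partial\phi$. Then $\Delta\phi+|\nabla\phi|^2=q$, or equivalently
\begin{equation}
\bar\partial\alpha+|\alpha|^2=q/4.
\label{eq:riccati}
\end{equation}
All the information we need about $\psi_0$ follows from this equation.

\begin{lem}
We have $\alpha\in L^2\cap L^{\tilde p}$. For every $\epsilon>0$ and all $x,y$,
\begin{equation}
\psi_0(x)\leq C_\epsilon(1+|x-y|^\epsilon)\,\psi_0(y).
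\label{eq:ratio}
\end{equation}
\label{lem:positive}
\end{lem}

\begin{proof}
Let $\chi(x)=\chi_1(x/R)$ with $R\geq1$, where $\chi_1\in C_0^\infty$ takes values in $[0,1]$ and equals $1$ near $0$. The norms $\|\nabla\chi\|_2$ and $\|\nabla\chi\|_{\tilde p}$ are bounded independently of $R$. Testing the equation for $\phi$ with $\chi^2$, as in the usual logarithmic Caccioppoli inequality, gives
\[\int\chi^2|\nabla\phi|^2=\int\chi^2q+2\int\chi\nabla\chi\cdot\nabla\phi\leq\|q\|_1+\frac12\int\chi^2|\nabla\phi|^2+2\|\nabla\chi\|_2^2.\]
Letting $R\to\infty$ shows that $\alpha\in L^2$. Next, $\chi\alpha\in L^{\tilde p}$, and \eqref{eq:riccati} gives
\[|\bar\partial(\chi\alpha)|\leq|\alpha||\chi\alpha|+|q|+|\alpha||\nabla\chi|.\]
By Lemma \ref{lem:dbar}, $\|\chi\alpha\|_{\tilde p}\leq C(\|q\|_p+\|\alpha\|_2\|\nabla\chi\|_{\tilde p})$. Hence $\alpha\in L^{\tilde p}$.

Finally, let $B$ be a disk of diameter $d=2+|x-y|$ containing $x$ and $y$, and let $\phi_B$ be the mean of $\phi$ over $B$. Use the potential estimate \cite[Lemma 7.16]{gt} and split the integral at $|x-z|=1$:
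\[|\phi(x)-\phi_B|\leq C\int_B\frac{|\nabla\phi(z)|}{|x-z|}\,dz\leq C\|\alpha\|_{\tilde p}+C\|\alpha\|_2\sqrt{\log d}.\]
The same holds at $y$. Thus $|\phi(x)-\phi(y)|\leq\epsilon\log d+C_\epsilon$, which is \eqref{eq:ratio}.
\end{proof}

We come to the central estimate.

\begin{lem}
Let $\epsilon>0$. If $k\neq0$, $u\in W^{1,\tilde p}$, and $L_ku=f\in L^p$, then
\[\|u\|_\infty\leq C_\epsilon|k|^{-2/p'}(1+|k|^{-\epsilon})\|f\|_p.\]
\label{lem:main}
\end{lem}

\begin{proof}
Let $h$ be the real or the imaginary part of $e^{ikx}u$. It suffices to bound $e^{-ikx}h$. Since $q$ is real, $(-\Delta+q)h=F$ with $|F|\leq|e^{ikx}f|$. Set
\[v=\psi_0\,\partial(h/\psi_0)=\partial h-\alpha h.\]
By \eqref{eq:riccati}, and because $h$ is real,
\[\bar\partial v=\tfrac14(qh-F)-\left(\tfrac14q-|\alpha|^2\right)h-\alpha\bar\partial h=-\alpha\bar v-\tfrac14F.\]
The function $m=e^{-ikx}v$ therefore satisfies $|\bar\partial m|\leq|\alpha||m|+|f|$, an inequality in which $k$ no longer appears. Also $m\in L^{\tilde p}$, because $|m|\leq C(|\nabla u|+|k||u|+|\alpha||u|)$, $u$ is bounded, and $\alpha\in L^{\tilde p}$. Lemma \ref{lem:dbar} gives
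\begin{equation}
\|m\|_{\tilde p}\leq C\|f\|_p.
\label{eq:m}
\end{equation}

We now recover $U=h/\psi_0$ from its gradient, whose length is $2|e^{ikx}m|/\psi_0$. In the sector $\Gamma=\{y:\operatorname{Im}(ky)\geq|ky|/2\}$, of opening $2\pi/3$, we have $|e^{iky}|\leq e^{-|ky|/2}$. Fix $x$. Since $u$ is bounded, \eqref{eq:ratio} shows that $U(x+y)\to0$ as $y\to\infty$ in $\Gamma$. As $U$ is continuous and lies in $W^{1,\tilde p}_{\mathrm{loc}}$, we may integrate along almost every ray of $x+\Gamma$ and average over the directions:
\[|U(x)|\leq\frac3{2\pi}\int_\Gamma\frac{|\nabla U(x+y)|}{|y|}\,dy.\]
Multiply by $|e^{-ikx}|\psi_0(x)$, and use \eqref{eq:ratio} and H\"older's inequality:
\begin{align*}
|e^{-ikx}h(x)|&\leq\frac3\pi\int_\Gamma\frac{\psi_0(x)}{\psi_0(x+y)}\,\frac{e^{-|ky|/2}}{|y|}\,|m(x+y)|\,dy\\
&\leq C_\epsilon\|m\|_{\tilde p}\left\|(1+|y|^\epsilon)|y|^{-1}e^{-|ky|/2}\right\|_{\tilde p'}.
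\end{align*}
The last norm is finite because $\tilde p'<2$. Since $1-2/\tilde p'=-2/p'$, scaling bounds it by $C|k|^{-2/p'}(1+|k|^{-\epsilon})$. Now apply \eqref{eq:m}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no-exc}]
Lemma \ref{lem:main} with $f=0$ shows that no $k$ is exceptional, so \eqref{eq:schro} has at most one solution. To construct it, define
\[A_kw=q\,(g_k*w)\qquad\text{on }X=L^1\cap L^p.\]
This operator is compact. Indeed, a bounded sequence in $W^{1,\tilde p}$ has a subsequence that converges boundedly and pointwise, and after multiplication by $q$ this subsequence converges in $X$. If $w+A_kw=0$, then $L_k(g_k*w)=0$ by \eqref{eq:g-solves}. Hence $g_k*w=0$, and so $w=0$. By the Fredholm alternative $I+A_k$ is invertible. Set
\begin{equation}
w_k=(I+A_k)^{-1}q,\qquad\mu(\cdot,k)=1-g_k*w_k.
\label{eq:mu}
\end{equation}
Then $q\mu=w_k$, and \eqref{eq:g-solves} shows that $\mu$ solves \eqref{eq:schro}.

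Since $L_k(\mu-1)=-q$, Lemma \ref{lem:main} gives \eqref{eq:mu-bounds} for $|k|\geq1$. For $|k|\leq1$, choose $p_0\in(1,p]$ with $2/p_0'\leq\epsilon/2$. Both $q$ and $w_k$ lie in $L^1\cap L^{p_0}$, so $\mu-1\in W^{1,\tilde p_0}$. The lemma, with $p_0$ and $\epsilon/2$ in place of $p$ and $\epsilon$, gives the remaining bound.
\end{proof}

\section{Small-$k$ behavior of ${\bf t}(k)$}

From now on $q\in L^p_\rho$ with $\rho>2/p'$. Fix $0<\delta<\min(1,\rho-2/p')$. By H\"older's inequality and \eqref{eq:ratio}, both $\langle x\rangle^\delta q$ and $\langle x\rangle^\delta q\psi_0$ belong to $L^1\cap L^p$. In particular,
\begin{equation}
(|G_0|*|q\psi_0|)(x)\leq C\log(2+|x|).
\label{eq:log}
\end{equation}
We first identify the constants in Theorem \ref{thm:small}. The integral equation below is the one used in \cite[Lemma 3.1]{nachman} and \cite{music}.

\begin{lem}
Let $a=\frac1{2\pi}\int q\psi_0$. There is a real constant $c_\infty$ such that
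\begin{equation}
G_0*(q\psi_0)=c_\infty-\psi_0,
\label{eq:cinfty}
\end{equation}
and either $a>0$ or $a=0<c_\infty$.
\label{lem:constants}
\end{lem}

\begin{proof}
The function $\psi_0+G_0*(q\psi_0)$ is harmonic. It grows sublinearly by \eqref{eq:ratio} and \eqref{eq:log}, so it is constant. The mean of $\log|x-y|$ over $|x|=R$ is $\log R+\log^+(|y|/R)$. Hence the mean of $\psi_0$ over this circle is
\[c_\infty+a\log R+\frac1{2\pi}\int\log^+(|y|/R)\,q\psi_0\,dy=c_\infty+a\log R+O(R^{-\delta}).\]
By \eqref{eq:ratio}, this mean is at least $cR^{-\delta/2}$ for $R\geq1$, with $c>0$. That is impossible if $a<0$, or if $a=0$ and $c_\infty\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Take $\delta>\epsilon$ and $|k|\leq1$, and put $\tau(k)=\int q\mu$. By \eqref{eq:mu-bounds}, $|k|^\delta\|\mu\|_\infty\leq C|k|^\epsilon$. Since $|e_k(x)-1|\leq2|kx|^\delta$, it follows that
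\[\mathbf t(k)=\tau(k)+O(|k|^\epsilon).\]
In the same way, \eqref{eq:g-small} turns the equation $\mu=1-g_k*(q\mu)$ into
\[\mu=1+\ell(k)\tau(k)-G_0*(q\mu)+O(|k|^\epsilon\langle x\rangle^\delta).\]
Integrate this against $q\psi_0$, and move $G_0$ onto $q\psi_0$. Fubini's theorem applies by \eqref{eq:log}, and \eqref{eq:cinfty} gives
\[\int q\psi_0\mu=2\pi a\,(1+\ell(k)\tau(k))-\int(c_\infty-\psi_0)\,q\mu+O(|k|^\epsilon).\]
The two copies of $\int q\psi_0\mu$ cancel, leaving
\[\bigl(c_\infty-2\pi a\,\ell(k)\bigr)\tau(k)=2\pi a+O(|k|^\epsilon).\]
By Lemma \ref{lem:constants}, the factor in front of $\tau(k)$ exceeds a positive constant when $k$ is small. Dividing by it proves \eqref{eq:small}.
\end{proof}

\section{Large-$k$ behavior and inversion of the scattering transform}

It remains to check the $\bar\partial_k$ equation and the integrability of $s$, and then to integrate the equation over a large disk. The first lemma is well known (see \cite{boiti} and \cite[Theorem 2.1]{nachman}), and we include the usual derivation for completeness.

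\begin{lem}
For each $x$, the function $\mu(x,\cdot)$ is $C^1$ on $\mathbb C\setminus\{0\}$ and satisfies $\bar\partial_k\mu=se_{-k}\bar\mu$ there.
\label{lem:dbar-k}
\end{lem}

\begin{proof}
Let $w\in X$. By \eqref{eq:g-bounds} and dominated convergence, $(g_k*w)(x)$ is $C^1$ in $k$, with gradient bounded by $C\|w\|_1/|k|$. So $A_k$ is locally Lipschitz in operator norm, and $k\mapsto A_kw$ is a $C^1$ map into $X$. The identity
\[w_{k'}-w_k=-(I+A_{k'})^{-1}(A_{k'}-A_k)w_k\]
now shows that $w_k$, and hence $\mu(x,k)$, is $C^1$ in $k$. From \eqref{eq:g-ident} and \eqref{eq:scat} we obtain
\[(\bar\partial_kg_k)*w_k=-s(k)e_{-k},\qquad g_k*(e_{-k}\bar w)=e_{-k}\,\overline{g_k*w}.\]
Applying $\bar\partial_k$ to $(I+A_k)w_k=q$ therefore gives
\[(I+A_k)\bar\partial_kw_k=se_{-k}q=(I+A_k)(se_{-k}\overline{w_k}).\]
Thus $\bar\partial_kw_k=se_{-k}\overline{w_k}$. By \eqref{eq:mu},
\[\bar\partial_k\mu=se_{-k}-s\,g_k*(e_{-k}\overline{w_k})=se_{-k}\bar\mu.\qedhere\]
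\end{proof}

\begin{lem}
We have $s\in L^2(\mathbb C)$. If $q\in W^{1,p}_\rho$, then also $s\in L^1(\mathbb C)$.
\label{lem:s}
\end{lem}

\begin{proof}
By \eqref{eq:mu-bounds}, $s$ is locally bounded away from $0$. By Theorem \ref{thm:small}, $|s(k)|\leq C/(|k|\log(1/|k|))$ near $0$. Hence $s\in L^2_{\mathrm{loc}}(\mathbb C)$, and we need only consider $|k|\geq1$.

Write $\hat f(k)=\int e_kf$. The Hausdorff--Young inequality gives $\hat f\in L^{p'}$ for $f\in L^p$. By \eqref{eq:mu-bounds},
\[|s(k)|\leq C|k|^{-1}\bigl(|\hat q(k)|+|k|^{-2/p'}\bigr).\]
This is square integrable on $|k|\geq1$, since $|k|^{-1}\in L^{\tilde p}$ there and $1/\tilde p+1/p'=1/2$.

Now suppose $q\in W^{1,p}_\rho$. Then $q\in L^2$ by Sobolev embedding, so $\bar\partial w_k=\mu\bar\partial q+q\bar\partial\mu\in L^p$. It follows that $\bar\partial\mu=-g_k*\bar\partial w_k$ lies in $W^{1,\tilde p}$ and solves $L_k\bar\partial\mu=-\mu\bar\partial q$. Lemma \ref{lem:main} gives $\|\bar\partial\mu\|_\infty\leq C|k|^{-2/p'}$, and therefore $\|\bar\partial w_k-\bar\partial q\|_1\leq C|k|^{-2/p'}$. An integration by parts shows that $-i\bar k\,\mathbf t(k)=\int e_k\bar\partial w_k$. Thus
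\[|s(k)|\leq C|k|^{-2}\bigl(|\widehat{\bar\partial q}(k)|+|k|^{-2/p'}\bigr).\]
This is integrable on $|k|\geq1$, since $|k|^{-2}\in L^p$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Fix $x$. The bounds \eqref{eq:mu-bounds} show that $\mu(x,\cdot)-1\in L^r(\mathbb C)$ for $p'<r<\infty$. With Lemma \ref{lem:s}, this makes $se_{-k}\bar\mu$ locally integrable on $\mathbb C$.

Let $\mathcal M_R$ denote the mean over the circle $|k|=R$. Suppose that $F\in C^1(\mathbb C\setminus\{0\})$, that $kF\to0$ as $k\to0$, and that $\bar\partial_kF$ is integrable near $0$. Stokes' theorem on an annulus with shrinking inner radius gives
\begin{equation}
\int_{|k|<R}\bar\partial_kF\,dk=\pi\mathcal M_R(kF).
\label{eq:stokes}
\end{equation}
By \eqref{eq:mu-bounds} and Lemma \ref{lem:dbar-k}, we may take $F=\varphi\mu$ with $\varphi\in C_0^\infty(\mathbb C)$ and $R$ large. This shows that the equation in \eqref{eq:dbar-k} holds in the sense of distributions on all of $\mathbb C$.

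The difference $m\in L^r$ of two solutions of \eqref{eq:dbar-k} satisfies $|\bar\partial_km|\leq|s||m|$. Lemma \ref{lem:dbar}, with $f=0$ and exponent $2r/(r+2)$, gives $m=0$. So the function used to define $\mathcal Q\mathbf t$ is the solution $\mu$ of \eqref{eq:schro}.

Next take $F=\mu-1$ in \eqref{eq:stokes}:
\[I_R(x):=\frac{4i}\pi\int_{|k|<R}s(k)e_{-k}(x)\overline{\mu(x,k)}\,dk=\mathcal M_R\bigl(4ik(\mu-1)\bigr).\]
By \eqref{eq:g-solves} and \eqref{eq:mu}, $4ik(\mu-1)=P(q\mu)-4\partial\mu$. Hence, as distributions in $x$,
\[I_R=P(q\,\mathcal M_R\mu)-4\partial\mathcal M_R\mu.\]
As $R\to\infty$, \eqref{eq:mu-bounds} shows that $\mathcal M_R\mu\to1$ uniformly in $x$. The first term therefore tends to $Pq$ in $L^{\tilde p}$, and the second tends to $0$ as a distribution. So $I_R\to Pq$, and
\[\mathcal Q[\mathcal Tq]=\bar\partial Pq=q.\]

Finally, let $q\in W^{2,p}_\rho$. By Lemma \ref{lem:s} and \eqref{eq:mu-bounds}, $\int|s(k)|\,\|\mu(\cdot,k)\|_\infty\,dk$ is finite. The integral in \eqref{eq:inv} thus converges absolutely and is continuous in $x$. Both $q$ and $\nabla q$ lie in $L^p\cap L^{\tilde p}$, and $P$ maps this space into continuous functions because its kernel lies in $L^{p'}+L^{\tilde p'}$. Hence $Pq\in C^1$, and $\lim I_R(x)=Pq(x)$ for every $x$. The derivative in \eqref{eq:inv} is then classical, and it equals the continuous function $q$ at every point.
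\end{proof}

\end{document}
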